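\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Stabilising solutions of quadratic equations over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Livingston and Zimmermann showed that two homologous epimorphisms from a surface group become equivalent under the mapping class group once enough trivial handles are added. We determine how many handles are needed for solutions of orientable quadratic equations over a non-elementary hyperbolic group. For equations of large genus $g$ with $t\ge1$ coefficients, the number needed in the worst case is $(1+o(1))(2g+t)$. The upper bound is independent of the coefficients, and the leading constant is the same for every group. For equations without coefficients, $O(g/\log g)$ handles suffice. As applications, the solutions of any such equation fall into polynomially many stabilised orbits, and a null-homologous surface of genus $g$ in a hyperbolic group bounds a $3$-manifold of Heegaard genus $g+o(g)$.
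\end{abstract}

\section{Introduction}

In 1981 Lyndon and Wicks \cite{LW} exhibited an element of a free group which is a commutator in two essentially different ways. There are thus two separate problems concerning a quadratic equation
\begin{equation}\label{eq:Q}
\prod_{i=1}^g[x_i,y_i]\prod_{j=1}^t z_jc_jz_j^{-1}=1
\end{equation}
with coefficients $c_j$ in a group $G$. The first is to decide whether a solution exists. For free groups this can be done with the forms of Wicks \cite{Wicks} and Culler \cite{Culler}. For hyperbolic groups it was done by Ol'shanskii \cite{Ols}, and the corresponding forms were constructed by Duncan and Fulthorp \cite{DF}.

The second problem is to classify the solutions under the action of the mapping class group. Comerford and Edmunds \cite{CE}, for free groups, and Grigorchuk and Lysionok \cite{GL}, for hyperbolic groups, parametrise all solutions by means of a finite set of basic ones. This set depends on the coefficients, and already the number of Wicks forms grows factorially with $g$ \cite{BV}. See also \cite{BF} on the number of inequivalent solutions.

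Homology gives a much simpler invariant, since two solutions fit together to form a class in $H_2(G)$. For $t=0$ this invariant classifies epimorphisms onto free groups \cite{GKZ}, epimorphisms of non-zero degree onto surface groups \cite{GK} and, in large genus, epimorphisms onto finite groups \cite{DT}. In general it classifies them after \emph{stabilisation}, that is, after adjoining commutators $[1,1]$. This is the theorem of Livingston \cite{Liv} and Zimmermann \cite{Zim}; see \cite{FP} for surfaces with boundary. These results give no estimate for the number of stabilisations over an infinite group.

Here we find this number, asymptotically, for hyperbolic groups, with torsion allowed. If $t\ge1$ and $\g=2g+t-1$ then $\g+O(\g/\log\g)$ stabilisations suffice, however long the coefficients are. In every non-elementary hyperbolic group $\g-O(1)$ are sometimes necessary, once $g$ is at least the rank of the group. If $t=0$ then $O(g/\log g)$ suffice. We have no lower bound when $t=0$, and we do not treat non-orientable equations.

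For the upper bounds we first compress a closed surface until its area is linear in its genus. This is a combinatorial counterpart of the area bound for pleated surfaces, in the spirit of the length bounds of \cite{Ols,DF}. We then cut the surface into polygons, with few vertices and of few types. Having few vertices, the polygons can be reglued at almost no cost in genus. Only the number of polygons of each type then matters, and we pass from one surface to another along a straight line.

For the lower bound we adapt the method of long product regions, which Hass, Thompson and Thurston \cite{HTT} introduced to show that Heegaard splittings can need many stabilisations. This deals with a free group of rank $\g$. The passage to a fixed hyperbolic group uses a non-abelian variant of constructions of Hull and Osin \cite{HO} and Rolli \cite{Rolli}, with a pigeonhole argument like that of Rips and Sela \cite{RS}.

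Definitions and preliminary lemmas are in Sections \ref{sec:hyp} to \ref{sec:pic}, and the main theorems are stated in Section \ref{sec:main}. Section \ref{sec:app} contains applications. The upper bounds are proved in Section \ref{sec:upper} and the lower bound in Section \ref{sec:lower}.

\section{Definitions and main results}

\subsection{Hyperbolic groups}\label{sec:hyp}

Throughout, $G$ is a non-trivial hyperbolic group of rank $d$. We fix a finite presentation $\langle X\mid\cR\rangle$ whose relators have length between $2$ and $r$, and an aspherical complex $K$ whose $2$-skeleton is the presentation complex. The letter $C$ denotes a constant, depending only on the presentation, whose value may change from line to line. Homology has integer coefficients. We use the following standard facts \cite[Chapter III.$\Gamma$]{BH}.
\begin{enumerate}[(H1)]
\item A word of length $\ell$ which is trivial in $G$ has area at most $C\ell$.
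\item Two conjugate words of total length $\ell$ are conjugate by a word of length at most $C(\ell+1)$.
\item $G$ contains no $\ZZ^2$, it has finitely many conjugacy classes of elements of finite order, and centralisers of elements are finitely generated.
\end{enumerate}

\subsection{Quadratic equations and stabilisation}

Let $\Sigma$ be the compact connected oriented surface of genus $g$ with $t$ boundary circles, with a base point $*$ in its interior. Solutions of \eqref{eq:Q} correspond to maps $f:\Sigma\to K$ under which the boundary circles read the coefficients, up to homotopy relative to $\partial\Sigma\cup\{*\}$. Two solutions are \emph{equivalent} if they differ by an orientation-preserving homeomorphism of $\Sigma$ fixing $\partial\Sigma\cup\{*\}$ pointwise.

A solution is \emph{generating} if it maps $\pi_1(\Sigma)$ onto $G$. For generating solutions the base point may be ignored, because the effect of a homotopy moving $f(*)$ can be undone by pushing $*$ around a loop in $\Sigma$.

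Write $\bar f$ for $f$ with the orientation reversed. Solutions $f$ and $f'$ are \emph{homologous} if the closed surface $f'\cup\bar f$, glued along the boundary, represents $0$ in $H_2(G)$. When $t\ge1$ this closed surface has genus
\[\g=2g+t-1.\]

The \emph{stabilisation} of $f$ is the solution of the equation of genus $g+1$ obtained by setting $x_{g+1}=y_{g+1}=1$. Solutions with equivalent stabilisations are homologous. Define $s_G(g,t)$ to be the least $k$ such that, for all $c_1,\dots,c_t\in G$, any two homologous generating solutions of \eqref{eq:Q} become equivalent after $k$ stabilisations.

\subsection{Surfaces over a group}

Fix $c_1,\dots,c_t$. A \emph{surface over $G$} is a map to $K$ from a compact oriented surface, possibly empty or disconnected, with $t$ parametrised boundary circles reading these coefficients. We identify surfaces which differ by homotopy or by orientation-preserving homeomorphism, both relative to the boundary, or by the deletion of spheres. The \emph{genus} of a surface is the sum of the genera of its components.

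To \emph{compress} a surface is to cut it along a simple closed curve with null-homotopic image and to cap the two new boundary circles with discs. This does not increase the genus. The inverse operation is \emph{tubing}. It increases the genus by at most $1$, and not at all if the tube joins different components. We write
\[\phi\sim_h\phi'\]
if $\phi$ and $\phi'$ are joined by a sequence of compressions and tubings in which every surface has genus at most $h$. These definitions make sense over any group, and $\sim_h$ is preserved by homomorphisms. If $\phi\sim_h\phi'$ then $\phi$ and $\phi'$ are homologous.

The next lemma is the handle-sliding argument of \cite{Liv,DT}, with the handles counted.

\begin{lemma}\label{lem:slide}
Let $f,f'$ be generating solutions of \eqref{eq:Q}. If they are equivalent after $k$ stabilisations then $f\sim_{g+k}f'$. If $f\sim_hf'$ then they are equivalent after $h-g+d$ stabilisations.
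\end{lemma}

\begin{proof}
For the first statement, compress the trivial handles.

Let $a_1,\dots,a_d$ generate $G$, and let $B$ be the closed surface of genus $d$ given by $(x_i,y_i)=(a_i,1)$. For a surface $\phi$ and $m\ge\genus(\phi)+d$, let $\phi[m]$ be a connected surface of genus $m$ obtained from $\phi\sqcup B$ by tubings. We claim that $\phi[m]$ does not depend on the tubes chosen. By sliding the feet of tubes over other tubes, we may arrange that one tube joins $B$ to each component of $\phi$, and that all the others have both feet on $B$. As $\pi_1(B)$ maps onto $G$, we may then slide one foot of each tube around a loop in $B$, so that its core maps to any prescribed homotopy class of paths. This proves the claim. A sphere joined to $B$ by one tube has no effect, so the deletion of spheres does no harm.

If $\phi'$ is a tubing of $\phi$ and $m\ge\genus(\phi')+d$, the claim gives $\phi'[m]=\phi[m]$. Hence
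\begin{equation}\label{eq:m}
\phi\sim_h\phi'\quad\Longrightarrow\quad\phi[h+d]=\phi'[h+d].
\end{equation}
As $B$ is obtained from a sphere by tubings, $f[m]$ is obtained from $f$ by $m-g$ tubings. As $f$ is generating, each of these tubes can be slid until it is a trivial handle. So $f[m]$ is $f$ stabilised $m-g$ times, and likewise for $f'$.
\end{proof}

Suppose that two disjoint oriented arcs, or two disjoint oriented simple closed curves, in the interior of $\phi$ are mapped to $K$ in the same way. To \emph{exchange} them is to cut along both and glue the left side of each to the right side of the other.

\begin{lemma}\label{lem:exch}
An exchange of arcs is a tubing. If $\phi'$ is obtained from $\phi$ by an exchange of closed curves, and one of $\phi,\phi'$ has genus at most $h$, then $\phi\sim_{h+1}\phi'$.
\end{lemma}

\begin{proof}
Cutting along an arc produces a null-homotopic boundary circle, and an exchange of arcs glues two such circles together. Compressing the resulting curve restores $\phi$. For the second statement, divide the curves into two arcs each, in the same way. Exchanging the first pair of arcs in $\phi$ gives the same surface as exchanging the second pair in $\phi'$.
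\end{proof}

\subsection{Pictures and diagrams}\label{sec:pic}

A map from a surface to $K$ can be homotoped into the $2$-skeleton and made transverse. It is then described by a \emph{picture}. This consists of disjoint discs, each mapped onto a $2$-cell, and disjoint arcs and circles, which are the preimages of the midpoints of the edges. The \emph{area} of a picture is its number of discs. A \emph{diagram} is a closed surface obtained by gluing polygons, labelled by relators and their inverses, along equally labelled edges. The dual graph of a diagram is a picture.

The signed count of the discs of a picture is a vector $\nu\in\ZZ^{\cR}$. For a closed surface, $\nu$ is a cellular $2$-cycle. Let $\cB\le\ZZ^{\cR}$ be the group of vectors of pictures on the sphere. By Hopf's theorem, a closed surface is null-homologous if and only if $\nu\in\cB$.

\begin{lemma}\label{lem:pic}
Let $\phi$ be a closed surface of genus $h$.
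\begin{enumerate}[(i)]
\item\label{it:graph} If $\phi$ factors, up to homotopy, through a graph, then it compresses to the empty surface.
\item\label{it:diag} If $\phi$ has a picture of area $n$ then it compresses to a diagram with at most $n$ faces.
\item\label{it:fill} If $\phi$ has a picture of area $n$ and is null-homologous then $\phi\sim_{h+Cn}\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:graph} Compress along the transverse preimages of the midpoints of the edges. Each remaining component is null-homotopic, so it compresses to a sphere.

\ref{it:diag} Compress along the boundary of a regular neighbourhood of the union of the discs and arcs. The neighbourhood becomes a diagram, and \ref{it:graph} applies to the rest.

\ref{it:fill} Fix spherical pictures whose vectors form a basis of $\cB$. The coordinates of $\nu$ in this basis are at most $Cn$ in absolute value. So after adding spheres of total area at most $Cn$ we have $\nu=0$. The discs can now be matched with their mirror images. For each pair, remove the two discs and identify their boundaries; this is a tubing. The result has genus at most $h+Cn$, and \ref{it:graph} applies to it.
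\end{proof}

In particular, \ref{it:graph} applies to the double $U\cup\bar U$ of a connected surface $U$ with non-empty boundary.

\subsection{The main theorems}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a hyperbolic group of rank $d$. There is a constant $C$ such that, whenever $t\ge1$ and $\g=2g+t-1\ge2$,
\[s_G(g,t)\le\g+\frac{C\g}{\log\g}.\]
If in addition $G$ is non-elementary and $g\ge d$ then
\[s_G(g,t)\ge\g-3d.\]
\end{theorem}

\begin{theorem}\label{thm:closed}
Let $G$ be a hyperbolic group. There is a constant $C$ such that, for $\g\ge2$, any two homologous closed surfaces $\phi,\phi'$ over $G$ of genus at most $\g$ satisfy
\[\phi\sim_{\g+C\g/\log\g}\phi'.\]
Consequently $s_G(g,0)\le Cg/\log g+d$ for $g\ge2$.
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{The set of all solutions}

Any solution of \eqref{eq:Q} becomes generating when the handles $(a_1,1),\dots,(a_d,1)$ are adjoined, where the $a_i$ generate $G$. Call the result its \emph{completion}.

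\begin{corollary}
Let $b$ be the second Betti number of the hyperbolic group $G$, and let $t\ge1$ and $\g=2g+t-1\ge2$. After $\g+C\g/\log\g$ stabilisations, the completions of all the solutions of \eqref{eq:Q} lie in at most $C\g^b$ equivalence classes. If $H_2(G)=0$ they lie in one.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to fix one solution $f_0$ and count the homology classes of the surfaces $f\cup\bar f_0$. These surfaces have genus $\g$, so by Proposition \ref{prop:area} below they are homologous to diagrams with at most $C\g$ faces. Their classes therefore lie in a ball of radius $C\g$ in $H_2(G)$.
\end{proof}

\subsection{Filling surfaces by $3$-manifolds}

A $3$-manifold with connected boundary of genus $g$ has Heegaard genus at least $g$, with equality only for a handlebody. Null-homologous surfaces over hyperbolic groups, even $\pi_1$-injective ones, have fillings which nearly attain this bound.

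\begin{corollary}
Let $G$ be hyperbolic. Every null-homologous map to $K$ from a closed connected oriented surface of genus $g\ge2$ extends over a compact oriented $3$-manifold, bounded by that surface, of Heegaard genus at most $g+Cg/\log g$.
\end{corollary}

\begin{proof}
Call the map $\phi$. By Theorem \ref{thm:closed} and \eqref{eq:m}, $\phi[m]=\emptyset[m]$ for some $m\le g+Cg/\log g$. The left side is obtained from $\phi$ by tubings, which define a compression body mapping to $K$. The right side is obtained from a sphere by tubings, which define a handlebody mapping to $K$. Glue the two together.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Reduction to linear area}

The first lemma is needed only because $G$ may have torsion.

\begin{lemma}\label{lem:tori}
There are a constant $C_1$ and a finite set $\cT$ of closed surfaces, containing $\emptyset$, with the following property. For every $R\in\cT$ and every torus $\tau$ over $G$ there is $R'\in\cT$ with $R\sqcup\tau\sim_{C_1}R'$.
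\end{lemma}

\begin{proof}
Write $\tau(a,b)$ for the torus given by commuting elements $a$ and $b$. Lemma \ref{lem:exch} gives
\begin{equation}\label{eq:add}
\tau(a,b)\sqcup\tau(a,b')\sim_2\tau(a,bb'),
\end{equation}
and similarly in the first variable. Choose representatives $c$ for the conjugacy classes of elements of finite order. By (H3) there are finitely many, and every torus has the form $\tau(c,u)$ with $u$ in the centraliser of $c$.

Fix $c$, of order $n$, and generators $s_1,\dots,s_k$ of its centraliser. By \eqref{eq:add} we can transpose adjacent letters in a word for $u$, using at most four tori at a time. We can delete a subword $s_i^{\pm n}$ by splitting off $n$ copies of $\tau(c,s_i^{\pm1})$ and combining them into $\tau(1,s_i^{\pm1})$, which compresses to a sphere. So, within bounded genus, $u$ can be replaced by $s_1^{m_1}\cdots s_k^{m_k}$ with $0\le m_i<n$. Let $\cT$ consist of the disjoint unions containing at most one such torus for each $c$.
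\end{proof}

We also use a separator theorem. There is an absolute constant $c_0$ such that, for every $k\ge1$, a graph with $n$ vertices on a closed orientable surface of genus $\g$ has a set of at most
\begin{equation}\label{eq:sep}
c_0\big(\sqrt{\g n}+n/\sqrt k\,\big)
\end{equation}
vertices whose removal leaves components with at most $k$ vertices each. The first term makes the graph planar \cite{DV} and the second comes from \cite{LT}. Taking connected sums, the same holds on disconnected surfaces.

\begin{proposition}\label{prop:area}
Let $\g\ge1$. Every closed surface $\phi$ of genus at most $\g$ satisfies $\phi\sim_{\g+C}D$ for some diagram $D$ with at most $C\g$ faces.
\end{proposition}

\begin{proof}
Consider the diagrams $D$ of genus at most $\g$ such that $\phi\sim_{\g+C_1+2}D\sqcup R$ for some $R\in\cT$. There is one by Lemma \ref{lem:pic}\ref{it:diag}. Choose one with the least number $n$ of faces; it has no spherical component. Since $\cT$ is finite, it is enough to prove $n\le C\g$. Let $\Gamma$ be the dual graph of $D$.

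Let $U\subset D$ be a disc or an annulus whose boundary misses the vertices of $\Gamma$ and crosses its edges $\ell$ times. We claim that $U$ contains at most $C_2\ell$ vertices of $\Gamma$, for a constant $C_2$. By (H1) and (H2) there is a picture $U'$, on a disc or an annulus respectively, with the same boundary as $U$ and area at most $C_2\ell$. (If $\ell=0$, take the empty picture.) Let $D'$ be $D$ with $U$ replaced by $U'$. For a disc, $D'$ is homotopic to $D$. For an annulus, create the double $U'\cup\bar U'$ and exchange its two gluing curves with the components of $\partial U$. This gives
\[D\sim_{\g+2}D'\sqcup(U\cup\bar U').\]
The torus $U\cup\bar U'$ can be absorbed into $R$ by Lemma \ref{lem:tori}. In both cases Lemma \ref{lem:pic}\ref{it:diag} and the minimality of $n$ prove the claim.

Remove from $\Gamma$ a set $Z$ of vertices as in \eqref{eq:sep}. Let $P$ be a remaining component, with regular neighbourhood $N(P)$. The boundary of $N(P)$ crosses only the $\ell_P$ edges from $P$ to $Z$, and $\sum_P\ell_P\le r|Z|$. If $N(P)$ lies in a disc bounded by one of its boundary curves then $|P|\le C_2\ell_P$. Otherwise, add to $N(P)$ its complementary discs. The subsurfaces obtained in this way are pairwise disjoint and have essential boundary. If one is an annulus then again $|P|\le C_2\ell_P$. Each of the others has negative Euler characteristic or is a whole torus, so there are at most $2\g$ of them. Therefore
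\[n\le(1+C_2r)\,c_0\big(\sqrt{\g n}+n/\sqrt k\,\big)+2\g k.\]
Taking $k$ to be a sufficiently large constant gives $n\le C\g$.
\end{proof}

\subsection{Tiles}

Fix an integer $L\ge1$. Let $A$ be the alphabet consisting of $X$ and a new letter $[u]$, with value $u$, for each non-empty word $u$ over $X$ of length at most $2L+1$. The \emph{tiles} are the following oriented polygons, each filled with a fixed picture, together with their mirror images.
\begin{enumerate}[(a)]
\item For each cyclic word over $A$ of length between $2$ and $r$ whose value is trivial in $G$, a polygon with this label, filled by a picture of least area.
\item For each relator, a polygon with this label, filled by one disc.
\item For each letter $[u]$, a polygon with $|u|+1$ sides labelled $[u]u^{-1}$, filled by a picture of area $0$.
\end{enumerate}
There are at most $e^{CL}$ letters and tiles. Each tile has at least $2$ and at most $CL$ sides, and has area at most $CL$.

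For a finite multiset $z$ of tiles, let $\nu(z)\in\ZZ^{\cR}$ be the sum of the vectors of their pictures, and let $\partial z\in\ZZ^A$ be the vector of exponent sums of their labels. The homomorphism $\ZZ^A\to\ZZ^X$ given by the values of the letters takes $\partial z$ to the cellular boundary of $\nu(z)$. We call $z$ \emph{balanced} if $\partial z=0$. A \emph{gluing} of a balanced multiset is a pairing of its sides in which paired sides carry inverse letters. It defines a closed surface over $G$.

A tile with $m$ sides has \emph{weight} $m-2\ge0$, and $\wt(z)$ denotes the total weight. By Euler's formula, a gluing of $z$ with $c$ components and $v$ vertices satisfies
\begin{equation}\label{eq:euler}
\genus=\frac{\wt(z)}4+c-\frac v2\le\frac{\wt(z)}4+\frac c2.
\end{equation}

\begin{lemma}\label{lem:coarse}
A diagram of genus $h$ with $n$ faces is equal, as a surface over $G$, to a gluing of a multiset $z$ with $\wt(z)/4\le h+rn/L$.
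\end{lemma}

\begin{proof}
We may assume that the diagram is connected and is not a sphere. It has at most $rn$ vertices. Choose a maximal set of vertices at pairwise distance more than $L$ in the $1$-skeleton, and call them roots. The balls of radius $\lfloor L/2\rfloor$ about the roots are disjoint. If there is more than one root then each ball has at least $L/2$ vertices. So the number $v$ of roots is at most $1+2rn/L$.

Take a spanning forest consisting of one tree of depth at most $L$ for each root, and contract each tree to its root. Label each remaining edge by $[u]$, where $u$ is the word read from root to root through the forest and that edge. Each face retains at least one side, since the surface is not a sphere. If a face has only one side, delete that edge, whose label is trivial in $G$. The adjacent face loses one side, and again retains at least one. Repeat until there are no such faces.

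Since $K$ is aspherical, the faces may now be replaced by tiles of type (a). The equality in \eqref{eq:euler} gives $\wt(z)/4=h-1+v/2\le h+rn/L$.
\end{proof}

\begin{lemma}\label{lem:reglue}
Every balanced multiset $z$ has a gluing with at most $|A|$ components. If $\sigma$ and $\sigma'$ are gluings of $z$, and $\sigma'$ has $c'$ components, then $\sigma\sim_h\sigma'$ with
\[h=1+\max\Big\{\genus(\sigma),\ \frac{\wt(z)}4+\frac{c'+|A|+1}2\Big\}.\]
\end{lemma}

\begin{proof}
A \emph{switch} takes two edges of a gluing which carry the same letter and pairs their four sides in the other way. Make the map constant near the vertices, and exchange the two edges, shortened slightly at their ends. This is a tubing, by Lemma \ref{lem:exch}. The result differs from the switched gluing only in a subsurface on which the map is constant, so it compresses to the switched gluing. Hence a switch raises the genus by at most $1$ along the way. A switch between different components does not raise it at all.

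We shall \emph{mark} edges as they are made to agree with $\sigma'$, and never switch a marked edge. Initially no edge is marked. Every tile has at least two sides, so the dual graph of each component has an edge which does not separate it. If more than $|A|$ components contain no marked edge, then two of them have such edges carrying the same letter, and switching these merges the two components. We first merge until there are at most $|A|$ components. This does not raise the genus, and it proves the first statement.

Now take the edges of $\sigma'$ one at a time, in such an order that those already taken form a connected subgraph of the dual graph of each component of $\sigma'$. Each can be created by at most one switch of unmarked edges. Mark it, and merge again if necessary. At every stage at most $c'$ components contain a marked edge and at most $|A|+1$ do not. The bound follows from \eqref{eq:euler}.
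\end{proof}

\subsection{Closed surfaces}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Proposition \ref{prop:area} and Lemma \ref{lem:coarse}, we may replace $\phi$ and $\phi'$ by gluings, of genus at most $\g+C$, of multisets $z$ and $z'$ with
\[\wt(z)/4,\ \wt(z')/4\ \le\ \g+C+C\g/L.\]
As they are homologous, $\nu(z')-\nu(z)\in\cB$. Regard multisets as vectors. For $0\le s\le1$ put $z_s=(1-s)z+sz'$, and let $y_s$ be obtained by rounding each coordinate of $z_s$ down. The real vector $z_s$ has $\partial z_s=0$, and $\nu(z_s)$ lies in the real affine span of $\nu(z)+\cB$. Choose $\nu_s\in\nu(z)+\cB$ within distance $C$ of $\nu(z_s)$, with $\nu_0=\nu(z)$ and $\nu_1=\nu(z')$.

The vectors $\partial y_s$ and $\nu(y_s)-\nu_s$ have norm at most $e^{CL}$. Add tiles of type (c) to $y_s$ until the exponent sum of every letter $[u]$ is zero. Then add tiles of type (b) until the vector $\nu$ is $\nu_s$. This takes at most $e^{CL}$ tiles. Call the result $w_s$, so that $w_0=z$ and $w_1=z'$. Now $\partial w_s$ is supported on $X$, so it equals the cellular boundary of the cycle $\nu_s$. Hence $w_s$ is balanced. Since weights are non-negative,
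\begin{equation}\label{eq:wt}
\wt(w_s)/4\le\g+C\g/L+e^{CL}.
\end{equation}
Choose a gluing $\sigma_s$ of $w_s$ with at most $|A|$ components.

Let $s$ and $s'$ be so close that $y_s$ and $y_{s'}$ differ by at most $1$ in each coordinate. Then $w_s=u+p$ and $w_{s'}=u+q$, where the multisets $p$ and $q$ have at most $e^{CL}$ tiles. Let $\bar p$ be the mirror image of $p$. Then $\bar p+q$ is balanced, and $\nu(\bar p+q)=\nu_{s'}-\nu_s\in\cB$. So a gluing $\theta$ of $\bar p+q$ is a null-homologous surface, with genus and area at most $e^{CL}$. Lemma \ref{lem:pic}\ref{it:fill} gives $\theta\sim_{e^{CL}}\emptyset$, and so we can pass from $\sigma_s$ to $\sigma_s\sqcup\theta$.

This last surface is a gluing of
\[(u+p)+(\bar p+q)=(u+q)+(p+\bar p).\]
Another gluing of the same multiset consists of $\sigma_{s'}$ together with one sphere for each tile of $p$, formed from that tile and its mirror image. It has at most $e^{CL}$ components. By Lemma \ref{lem:reglue}, \eqref{eq:euler} and \eqref{eq:wt}, we obtain $\sigma_s\sim_h\sigma_{s'}$ with
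\[h=\g+C\g/L+e^{CL}.\]
Finitely many such steps lead from $\sigma_0$ to $\sigma_1$. Lemma \ref{lem:reglue} joins these to the two given gluings within the same bound. Taking $L=\lceil(\log\g)/2C\rceil$ proves the first statement, and the second follows from Lemma \ref{lem:slide}.
\end{proof}

\subsection{Equations with coefficients}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $f$ and $f'$ be homologous generating solutions. The closed surface $f'\cup\bar f$ has genus $\g$ and is null-homologous. By Theorem \ref{thm:closed},
\[f\sim_{g+\g+C\g/\log\g}f\sqcup(f'\cup\bar f).\]
For $j=1,\dots,t$ in turn, exchange the $j$th gluing curve of $f'\cup\bar f$ with a curve parallel to the $j$th boundary circle of $f$. The final result is $f'\sqcup(f\cup\bar f)$, of genus $g+\g$. Each intermediate surface is connected, with $t$ boundary circles and Euler characteristic $3(1-\g)$, so it has genus $g+\g-1$. By Lemma \ref{lem:exch} the exchanges take place within genus $g+\g+1$. Finally, $f\cup\bar f$ compresses to the empty surface. Now apply Lemma \ref{lem:slide}.
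\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Finitely many moves}

Fix $h$ and $t$. There are finitely many oriented surfaces of genus at most $h$ with $t$ parametrised boundary circles and no spherical component, up to homeomorphism. Choose one of each type. Triangulate it as a $\Delta$-complex in which each boundary circle is a single positively oriented edge.

A \emph{labelling} over a group $P$ assigns elements of $P$ to the directed edges of one of these surfaces, so that reversed edges have inverse labels and the product around each triangle is $1$. A labelling defines a surface over $P$, and every surface of genus at most $h$ arises in this way.

\begin{lemma}\label{lem:moves}
There is a finite list of triples $(P,\lambda,\lambda')$, depending only on $h$ and $t$, with the following properties. The group $P$ is finitely presented, and $\lambda,\lambda'$ are labellings over $P$, with the same boundary labels, such that $\lambda\sim_h\lambda'$. Over any group, two labellings related by $\sim_h$ are joined by a sequence $\psi_0,\dots,\psi_N$ of labellings, in which each pair $(\psi_i,\psi_{i+1})$ is the image under a homomorphism of a listed pair $(\lambda,\lambda')$.
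\end{lemma}

\begin{proof}
Let $T$ be one of the chosen surfaces. Let $P_T$ be the group generated by its edges, with its triangles as relations, and let $\lambda$ be the tautological labelling. Three kinds of move, with their inverses, suffice.

First, labellings of $T$ which are homotopic relative to the boundary differ by the choice of one group element at each interior vertex. For this move take the free product of $P_T$ with a free group on those vertices.

Second, the mapping class group of $T$ relative to the boundary is finitely generated. Homotope each generator and its inverse to a cellular map. Take $P=P_T$, and let $\lambda'$ be the pull-back of $\lambda$.

Third, $T$ contains finitely many simple closed curves $\alpha$ up to homeomorphism. Let $P$ be the quotient of $P_T$ in which $\alpha$ is killed, and let $\lambda'$ be a labelling of the compressed surface over $P$.
\end{proof}

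\subsection{Free groups}

We use the following consequence of work of Namazi and Souto \cite{NS}. They construct hyperbolic handlebodies whose ends are asymptotic to the infinite cyclic cover of a fibred hyperbolic manifold; see also \cite{BMNS}.

\begin{theorem}\label{thm:NS}
Let $S$ be a closed oriented Riemannian surface of genus $\g\ge2$. There is $\kappa$ with the following property. For every $n$ there is a complete hyperbolic manifold $M$, homeomorphic to the interior of a handlebody of genus $\g$, whose end has a neighbourhood $E\cong S\times[0,\infty)$ containing $n$ disjoint \emph{blocks}. Each block is the image of a smooth $\kappa$-bilipschitz embedding $S\times[0,1]\to E$ which is a homotopy equivalence.
\end{theorem}

The image of a surface $S\times\{\tau\}$ in a block is called a \emph{level}. Each level separates $\partial E$ from infinity, and we number the blocks outwards.

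\begin{proposition}\label{prop:free}
Let $t\ge1$ and $\g=2g+t-1\ge2$. There is an equation \eqref{eq:Q} over the free group $F$ of rank $\g$ with two solutions $f,f'$ such that $f\not\sim_{g+\g-1}f'$.
\end{proposition}

\begin{proof}
Put $h=g+\g-1$, and let $S$ be the double of $\Sigma$. The inclusions of its two halves are maps $\Sigma\to S$ which agree on $\partial\Sigma$. Homotope them, in the same way on $\partial\Sigma$, so that they are smooth on simplices and send all vertices to one point. Take $M$ as in Theorem \ref{thm:NS}, with $2n$ blocks, and identify $S$ with a level in the outermost block. We obtain two labellings $f,f'$ over $F=\pi_1(M)$. We suppose that $f\sim_hf'$ and reach a contradiction when $n$ is large. All constants in this proof are independent of $n$.

Let $f=\psi_0,\dots,\psi_N=f'$ be given by Lemma \ref{lem:moves}. Realise each $\psi_i$ in $M$ by straight triangles, with all vertices at the base point, and let $\zeta_i$ be the resulting $2$-chain. Each triangle has area at most $\pi$, so the area of $\psi_i$ is bounded. For each listed triple, $\lambda$ and $\lambda'$ are homologous, so their difference bounds a fixed $3$-chain in the bar complex of $P$. Hence $\zeta_{i+1}-\zeta_i$ bounds a sum of boundedly many straight tetrahedra. The union $W_i$ of their images has bounded volume.

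For $x\in M$ off the surfaces, let $u_i(x)$ be the intersection number of the cycle $\zeta_i-\zeta_0$ with a ray from $x$ to infinity. This is well defined because $H_2(M)=0$, and it is locally constant. Moreover $u_i=u_{i+1}$ outside $W_i$.

From now on we consider only levels in the first $n$ blocks. Straightening moves $f$ and $f'$ a bounded distance, while each block has thickness at least $1/\kappa$. So for large $n$ both straightening homotopies take place beyond these blocks. On every level we therefore have
\begin{equation}\label{eq:ends}
u_0=0\quad\text{and}\quad u_N=\pm1.
\end{equation}

Choose $\eta>0$ so small that any finite family of closed curves in $S$ of total length at most $\eta$ lies in a union of disjoint discs, whose total area is less than a third of that of $S$. Call a level \emph{thin} for $i$ if $\psi_i$ is transverse to it and meets it in curves whose images have total length at most $\eta$. The complement of the corresponding discs is connected, so $u_i$ is constant on it. Call this constant the \emph{index} of the level.

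\emph{For each $i$, all thin levels have the same index.} (Compare \cite[Section 4]{HTT}.) Suppose that two have different indices. Compress $\psi_i$ along its curves of intersection with both levels, placing the caps in the small discs. The part between the two levels is now a closed surface in $E$. It has non-zero intersection number with an arc joining the complements of the discs in the two levels, so it is non-zero in $H_2(E)$. Some component of it therefore maps to $S$ with non-zero degree, and has genus at least $\g$.

The part beyond the outer level also lies in $E$, and it contains the boundary of $\psi_i$. It gives a map to $S$ which, after a homotopy, takes its boundary homeomorphically to $\partial\Sigma$. Its degrees over the two halves of $S$ differ by $1$, so one of them is non-zero. In the interior of that half choose a subsurface of genus $g$ with one boundary circle, and collapse its complement to a point. Capping off the boundary of the domain, we get a map of non-zero degree onto a closed surface of genus $g$. So this part has genus at least $g$. Thus $\genus(\psi_i)\ge g+\g>h$, a contradiction.

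\emph{For each $i<N$, some level is thin for both $i$ and $i+1$, with the same index.} Consider the lengths in which $\psi_i$ and $\psi_{i+1}$ meet a level, and the area in which $W_i$ meets it. By the coarea inequality, the integrals of these quantities over all levels are bounded. Almost every level is transverse to both surfaces. For large $n$ there is therefore a level, thin for both, in which $W_i$ covers less than a third of the area. Some point of this level lies outside $W_i$ and outside both families of discs, and $u_i=u_{i+1}$ there.

The two statements show that the index is independent of $i$. This contradicts \eqref{eq:ends}.
\end{proof}

\subsection{Almost retractions onto free subgroups}

To \emph{delete} a basis element of a free group is to apply the homomorphism which sends it to $1$ and fixes the others.

\begin{lemma}\label{lem:retract}
Let $G$ be a non-elementary hyperbolic group and let $\hat F$ be free with basis $e_1,\dots,e_k$. There are a homomorphism $\jmath:\hat F\to G$ and a function $\rho:G\to\hat F$ such that
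\begin{enumerate}[(i)]
\item $\rho\circ\jmath$ is the identity, and $\rho(a^{-1})=\rho(a)^{-1}$ for all $a\in G$; and
\item\label{it:nine} if $a_1a_2a_3=1$ then $\rho(a_1)\rho(a_2)\rho(a_3)$ becomes trivial on deleting some set of at most nine basis elements.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\hat F$ is free, it suffices to prove this for a quotient of $G$. So we may assume that $G$ has no non-trivial finite normal subgroup. Then $G$ has a hyperbolically embedded free subgroup $H=\langle\alpha,\beta\rangle$ of rank two \cite[Theorem 2.24]{DGO}. Such a subgroup is quasiconvex and almost malnormal, so $G$ is hyperbolic relative to $H$ \cite[Theorem 7.11]{Bow}. Add to the Cayley graph of $G$ a vertex for each coset $v=aH$, joined by an edge to each of its elements. The resulting graph is hyperbolic and fine \cite{Bow}. Geodesics below are taken in this graph.

For $a\in G$ and a coset $v$, let $\In(a,v)\subset v$ be the set of penultimate vertices of geodesics from $a$ to $v$. Let $Y(a,b)$ be the set of cosets which lie on every geodesic from $a$ to $b$, ordered by distance from $a$. If $v\notin Y(a,b)$ then, by thinness of triangles, any $p\in\In(a,v)$ and $q\in\In(b,v)$ are joined by a path of bounded length avoiding $v$. By fineness, $p^{-1}q$ then has length at most some constant $C_3$ in $H$. Taking $a=b$ shows that $\In(a,v)$ is finite.

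As $H$ is torsion-free, $G$ acts freely on the non-empty finite subsets of cosets. So we may choose an element of each such subset, equivariantly. Let $\pi_v(a)$ be the chosen element of $\In(a,v)$, and put
\[h_v(a,b)=\pi_v(a)^{-1}\pi_v(b)\in H.\]
Then $h_v(a,b)h_v(b,c)h_v(c,a)=1$, and $|h_v(a,b)|\le C_3$ unless $v\in Y(a,b)$.

Define $\jmath(e_i)=\beta^i\alpha^{2C_3+i}\beta^i$, taking $C_3$ to be an integer. Define $\mu:H\to\hat F$ by reading a reduced word, recording $e_i^{\pm1}$ for each maximal power of $\alpha$ equal to $\alpha^{\pm(2C_3+i)}$, and ignoring everything else. Then $\mu\circ\jmath$ is the identity, $\mu$ respects inverses, and $\mu$ is trivial on words of length at most $2C_3$. Moreover,
\begin{equation}\label{eq:three}
h_1h_2h_3=1\ \Longrightarrow\ \mu(h_1)\mu(h_2)\mu(h_3)=1\text{ after deleting at most three basis elements.}
\end{equation}
Indeed, the three words form a tripod in the Cayley tree of $H$. On each side at most one maximal power of $\alpha$ touches the centre, and the other maximal powers cancel in pairs.

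Now set
\[\rho(a^{-1}b)=\prod_{v\in Y(a,b)}\mu\big(h_v(a,b)\big).\]
This is well defined, by equivariance, and respects inverses. If $b\in H$ then $h_H(1,b)=b$, and either $Y(1,b)=\{H\}$, or $Y(1,b)$ is empty and $|b|\le C_3$. In both cases $\rho(b)=\mu(b)$. This proves (i).

For \ref{it:nine}, take $a,b,c\in G$. Put $Y_a=Y(a,b)\cap Y(a,c)$, and define $Y_b$ and $Y_c$ similarly. If $v\in Y(a,b)$ lies in neither $Y_a$ nor $Y_b$ then $|h_v(a,b)|\le2C_3$, so $v$ contributes nothing to $\rho(a^{-1}b)$.

No $v\in Y_b$ strictly precedes a coset $u\in Y_a$ in $Y(a,b)$. If it did, we should have both $d(v,c)=d(v,u)+d(u,c)$ and $d(u,c)=d(u,v)+d(v,c)$.

Suppose $Y_a$ is non-empty, and let $v_a$ be its element furthest from $a$. For any other $u\in Y_a$, all geodesics from $u$ to $b$ or to $c$ pass through $v_a$. Hence $\In(b,u)=\In(c,u)$, and so $h_u(a,b)=h_u(a,c)$. Thus the contributions of all cosets other than $v_a$, $v_b$ and $v_c$ cancel in the cyclic product
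\[\rho(a^{-1}b)\rho(b^{-1}c)\rho(c^{-1}a),\]
provided that the contributions of these three do.

If two of $Y_a,Y_b,Y_c$ meet then $v_a=v_b=v_c$, and \eqref{eq:three}, applied at this coset, completes the proof. Otherwise $v_a\notin Y(b,c)$, so $\mu(h_{v_a}(b,c))=1$. By \eqref{eq:three} we then have $\mu(h_{v_a}(a,b))=\mu(h_{v_a}(a,c))$ after deleting three basis elements. The same holds at $v_b$ and $v_c$, when they exist, so nine deletions suffice.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $G$ be a non-elementary hyperbolic group, let $F$ be a free group of finite rank, and fix $h$ and $t$. There is a homomorphism $\iota:F\to G$ such that, for surfaces $f,f'$ over $F$ with the same $t$ boundary labels, $\iota f\sim_h\iota f'$ implies $f\sim_hf'$.
\end{proposition}

\begin{proof}
Let $\hat F=F_1*\cdots*F_m$ be a free product of copies of $F$, with $m$ to be chosen. Let $\Delta:F\to\hat F$ send each basis element $y$ to the product $y_1\cdots y_m$ of its copies. Take $\jmath$ and $\rho$ from Lemma \ref{lem:retract}, and put $\iota=\jmath\circ\Delta$. Let $\rho_s:G\to F$ be $\rho$ followed by projection onto $F_s$. Then $\rho_s\circ\iota$ is the identity.

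For each triple in $G$ with product $1$, fix a set of basis elements as in Lemma \ref{lem:retract}\ref{it:nine}. Call the index $s$ \emph{good} for the triple if $F_s$ contains none of them. At most nine indices are not good. Call $s$ good for a labelling $\psi$ over $G$ if it is good for each triangle. In that case, applying $\rho_s$ to the labels gives a labelling $\rho_s\psi$ over $F$.

Suppose that the boundary labels of $\psi$ lie in $\iota(F)$, and that $s<s'$ are both good for $\psi$. We claim that
\begin{equation}\label{eq:ss}
\rho_s\psi\sim_h\rho_{s'}\psi.
\end{equation}
Applying $\rho$ and projecting gives a labelling $\chi$ over $F_s*F_{s'}$. Its boundary labels lie in the free factor $F'$ with basis the elements $y_sy_{s'}$. Extend this to a basis of $F_s*F_{s'}$, and represent $\chi$ by a map to the corresponding rose. The transverse preimages of the midpoints of the additional edges are closed curves. Compressing them gives a surface $\chi'$ over $F'$. The projections to $F_s$ and $F_{s'}$ agree on $F'$, as maps to $F$. So both sides of \eqref{eq:ss} compress to the same image of $\chi'$, which proves the claim.

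For each triple $(P,\lambda,\lambda')$ of Lemma \ref{lem:moves}, fix a finite presentation of $P$ with relators of length three, whose generators include all labels of $\lambda$ and $\lambda'$. Suppose that $\iota f\sim_h\iota f'$. Represent $f$ and $f'$ by labellings, and take a sequence $\iota f=\psi_0,\dots,\psi_N=\iota f'$ as in that lemma.

Consider one step, given by a homomorphism $P\to G$. If $m$ is large enough, depending only on $h$ and $t$, then some index $s$ is good for $\psi_i$, for $\psi_{i+1}$, and for the images of all the relators of $P$. Applying $\rho_s$ to the images of the generators defines a homomorphism $P\to F$. It takes $(\lambda,\lambda')$ to $(\rho_s\psi_i,\rho_s\psi_{i+1})$, so these are related by $\sim_h$. By \eqref{eq:ss} we may change the index between consecutive steps. Since $\rho_s\psi_0=f$ and $\rho_s\psi_N=f'$ for every $s$, it follows that $f\sim_hf'$.
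\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Put $g_0=g-d$ and $\g_0=\g-2d=2g_0+t-1$. If $\g_0\le1$ then $\g-3d\le0$ and there is nothing to prove. Otherwise Propositions \ref{prop:free} and \ref{prop:transfer} give two solutions $\iota f,\iota f'$ of an equation of genus $g_0$ over $G$, which are not related by $\sim_{g_0+\g_0-1}$. They are homologous, because $H_2(F)=0$.

Their completions are homologous generating solutions of an equation of genus $g$, and compress to $\iota f$ and $\iota f'$. If the completions become equivalent after $k$ stabilisations then $\iota f\sim_{g+k}\iota f'$, by Lemma \ref{lem:slide}. Hence $g+k\ge g_0+\g_0$, that is, $k\ge\g-3d$.
\end{proof}

\end{document}
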